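\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak g}
\newcommand{\wg}{\widehat{\mathfrak g}}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ul}{\underline{\ell}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title[Schur-Weyl Duality]{Tensor Decomposition, Virasoro Vectors, and Schur-Weyl Duality for Affine Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simple Lie algebra of type $A$, $D$ or $E$, and let $C$ be the commutant of the diagonal $\wg$ in a tensor product of $s\geq 3$ affine vertex operator algebras of arbitrary positive integral levels. We prove a first fundamental theorem of invariant theory for $C$. The $s-1$ Goddard-Kent-Olive Virasoro vectors attached to adjacent tensor factors generate the whole subalgebra of $C$ fixed by the diagram automorphisms of $\g$. Together with the commutant in any two of the factors, they generate $C$. This gives a Schur-Weyl duality for affine Lie algebras in which Virasoro algebras take the place of simple transpositions. In particular the commutant of $\widehat{E}_8$ in a tensor power of the basic representation is generated by Ising vectors, as conjectured by Chen and Lam. We also obtain generators for relative parafermion algebras, and a first fundamental theorem for the adjoint object in the fusion categories of $E_7$ and $E_8$ at every level $k\geq 3$.
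\end{abstract}
\maketitle

\section{Introduction}

\subsection{} Let $\g$ be a simple Lie algebra of type $A$, $D$ or $E$. We write $L_k(\lambda)=L_{\wg}(k,\lambda)$ for the integrable highest weight $\wg$-modules of level $k$, and $L_k=L_k(0)$ for the simple affine vertex operator algebra. A tensor power of the basic representation decomposes under the diagonal action as
\[
L_1^{\otimes n}=\bigoplus_\mu L_n(\mu)\otimes M(\mu).
\]
The multiplicity space $C=M(0)$ is the commutant of $L_n$, and it acts on every $M(\mu)$. Each pair $i\neq j$ of tensor factors gives a subalgebra $C_{ij}\subseteq C$, the commutant of the diagonal $\wg$ in those two factors. Its conformal vector $\omega_{ij}$ is the Virasoro vector of Goddard, Kent and Olive \cite{GKO}. The group $\Gamma$ of diagram automorphisms of $\g$ acts on $C$ and fixes all $\omega_{ij}$. Our first result says that $\Gamma$ is the only obstruction to generating $C$ by these vectors.

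\begin{theorem}\label{t1}
Let $n\geq 3$ and $C=C_{L_1^{\otimes n}}(L_n)$. Then $C$ is generated by the subalgebras $C_{ij}$, and $C^\Gamma$ is generated by $\omega_{12},\omega_{23},\dots,\omega_{n-1,n}$.
\end{theorem}

For $\g=E_8$ the group $\Gamma$ is trivial and the $\omega_{ij}$ are Ising vectors. In this case the theorem confirms the conjecture of Chen and Lam \cite[Remark 5.7]{CL} that $C$ is generated by its weight two subspace.

\subsection{} The result extends to all levels. For a sequence $\ul=(l_1,\dots,l_s)$ of positive integers with sum $|\ul|$, write
\begin{equation}\label{dec}
V(\ul)=L_{l_1}\otimes\cdots\otimes L_{l_s}=\bigoplus_\mu L_{|\ul|}(\mu)\otimes M(\ul,\mu),\qquad C(\ul)=M(\ul,0),
\end{equation}
and define $C_{ij}$ and $\omega_{ij}$ as before.

\begin{theorem}\label{t2}
Let $s\geq 3$ and let $l_1,\dots,l_s$ be positive integers. Then $C(\ul)^\Gamma$ is generated by $\omega_{12},\omega_{23},\dots,\omega_{s-1,s}$. These vectors and any one of the subalgebras $C_{ij}$ generate $C(\ul)$.
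\end{theorem}

It follows that $\wg$ extended by $\Gamma$ and the $s-1$ Virasoro algebras form a duality pair on $V(\ul)$ (Theorem \ref{sw}). For $A_1$, $E_7$ and $E_8$ this says that the nonzero spaces $M(\ul,\mu)$ are irreducible and inequivalent under these Virasoro algebras.

The hypothesis $s\geq3$ is necessary. For instance $C(k,1)$ is a principal $W$-algebra \cite{ACL}, and in general it is far larger than its Virasoro subalgebra. Once a third factor is present, all its $\Gamma$-invariant higher Casimir fields are produced by two quadratic ones. Generation in this paper allows all modes; we make no claim about strong generation. We do not treat Lie algebras which are not simply laced.

\subsection{} The problem of computing commutants goes back to Frenkel and Zhu \cite{FZ}. Jiang and Lin \cite{JL} proposed to study $C(\ul)$ as an invariant theory in the spirit of Schur and Weyl. In the classical theory the transposition of two factors of $(\C^r)^{\otimes n}$ is essentially their mixed Casimir operator, and these operators generate the commutant of $\mathfrak{sl}_r$. Analogous statements hold for special modules of other Lie algebras \cite{LZ}, but they fail for general tensor products of finite dimensional modules. The vector $\omega_{ij}$ is the affine form of the mixed Casimir operator.

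\subsection{} Generators were known in the following cases, all at level one. For $\g=\mathfrak{sl}_2$, Theorem \ref{t1} is due to Lam and Sakuma \cite{LS}. For $\g=\mathfrak{sl}_r$, the level-rank duality of \cite{JL} identifies $C$ with the parafermion algebra $K(\mathfrak{sl}_n,r)$. The first assertion of Theorem \ref{t1} then corresponds to the generation of parafermion algebras by their rank one subalgebras \cite{DLWY,DW1}. For $\g=E_8$ and $n=3$ the commutant is the $3C$-algebra of \cite{LYY}. Jiang and Lam \cite{JLa} established level-rank duality in types $B$ and $D$. For generic levels, Creutzig and Linshaw \cite{CrL} describe strong generators of cosets by a limit of large level. Our proof uses the rationality of $C(k,1,\dots,1)$, due to Arakawa, Creutzig and Linshaw \cite{ACL}. It does not assume that $C(\ul)$ is rational in general.

\subsection{} The proof has three steps. First, the conformal vector of $C$ is a positive combination of the conformal vectors of the commutants which omit one factor. At level one, a lowest vector orthogonal to the subalgebra generated by these commutants would violate this identity. This gives generation by the $C_{ij}$.

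Second, the subalgebra $B$ generated by the $\omega_{ij}$ generates $C$ together with either of two commuting subalgebras. We show that this makes the matrix coefficients of $\End_B(C)$ into a commutative algebra, so that $B$ is the fixed point algebra of a group. This step is in the tradition of quantum Galois theory \cite{DM}, and the proof of commutativity follows an argument used for Hopf actions in \cite{DW2}.

Third, we pass to higher levels by showing that certain correlation functions are combinations of trivalent ribbon graphs. The reason is that they are determined by their poles.

\subsection{} Section 2 contains preliminaries. Theorem \ref{t1} is proved in Section 3 and Theorem \ref{t2} in Section 4. Section 5 gives the resulting duality pair, and Section 6 contains applications.

\section{Preliminaries}

\subsection{} Our vertex operator algebras are unitary and of CFT type, hence simple; see \cite{LL,CKLW}. Weight spaces are written $V_{(n)}$. A unitary module is a direct sum of irreducible modules, with finite multiplicities, over any unitary subalgebra containing the conformal vector. For a subalgebra $A$ and a subspace $X$ of a module, $A\cdot X$ denotes the span of all $a_nx$ with $a\in A$, $x\in X$. It is the $A$-submodule generated by $X$ \cite[Proposition 4.5.6]{LL}.

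\begin{lem}\label{prod}
If $A,A'$ are graded subalgebras of $V$, then $A\cdot A'$ is the subalgebra generated by $A$ and $A'$.
\end{lem}
\begin{proof}
It suffices to show that $A\cdot A'$ is stable under $A'$. Let $\xi$ be a linear form vanishing on it, and let $a\in A$, $b,c\in A'$. By locality, for large $N$,
\[
(z-w)^N\xi(Y(b,z)Y(a,w)c)=(z-w)^N\xi(Y(a,w)Y(b,z)c)=0.
\]
The series on the left has only finitely many negative powers of $w$, so the factor $(z-w)^N$ can be cancelled.
\end{proof}

Suppose that the conformal vector of $A$ is a sum $\omega'+\omega''$ of commuting real Virasoro vectors, with modes $L'(n)$ and $L''(n)$. For a unitary $A$-module $M$ put $M^0=\ker L''(0)$. Then $A^0$ is the commutant of $\omega''$, and it acts on $M^0$.

\begin{lem}\label{ker}
Let $N$ and $\widetilde N$ be irreducible unitary $A$-modules.

(1) $N^0$ is zero or an irreducible $A^0$-module. If $N^0\cong \widetilde N^0\neq0$, then $N\cong\widetilde N$.

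(2) If $N$ occurs in a unitary module $M$ with $M=A\cdot M^0$, then $N^0\neq 0$.
\end{lem}
\begin{proof}
Let $p$ be the orthogonal projection onto $\ker L''(0)$. By unitarity $M^0$ is killed by $L''(\pm1)$. The commutator formula therefore gives, for $x,y\in M^0$ and $a\in A$, first $\langle y,Y(L''(-1)a,z)x\rangle=0$ and then $\langle y,Y(L''(0)a,z)x\rangle=0$. Hence $p(a_nx)=(pa)_nx$, so that $p(A\cdot x)=A^0\cdot x$. This proves irreducibility. If $N\not\cong\widetilde N$, any $(x,\tilde x)\in N^0\oplus\widetilde N^0$ with both entries nonzero generates $N\oplus\widetilde N$ over $A$. It then generates $N^0\oplus\widetilde N^0$ over $A^0$, so it cannot lie on the graph of an isomorphism. For (2), project $M$ onto $N$.
\end{proof}

\subsection{} Let $h$ be the Coxeter number of $\g$, $\theta$ the highest root with $|\theta|^2=2$, $Q$ the root lattice, and $P_k$ the set of dominant weights with $(\lambda,\theta)\leq k$. The lowest conformal weight of $L_k(\lambda)$ is $\Delta_\lambda=(|\lambda|^2+\sum_{\alpha>0}(\lambda,\alpha))/2(k+h)$. The numbers $(\lambda,\alpha)$ are integers between $0$ and $k$, and $\sum_{\alpha>0}(\lambda,\alpha)^2=h|\lambda|^2$. Thus
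\begin{equation}\label{wt}
\frac{|\lambda|^2}{2k}\leq\Delta_\lambda\leq\frac{1+h}{k+h}\cdot\frac{|\lambda|^2}{2},
\end{equation}
with equality on the left if $\lambda=k\varpi$ for a minuscule weight $\varpi$.

\begin{lem}\label{top}
(1) A nonzero vector of $L_k(\lambda)\otimes L_l(\nu)$ killed by the diagonal $t\g[t]$ has a nonzero component in (top level of $L_k(\lambda)$)$\,\otimes L_l(\nu)$.

(2) For $\lambda\in P_k\cap Q$, the lowest conformal weight of a $\g[t]$-invariant vector in $L_k(\lambda)\otimes L_1$ is $\Delta_\lambda+|\lambda|^2/2$.

(3) For $\nu\in P_1$ and $\mu\in P_{k+1}\cap(\nu+Q)$, the lowest conformal weight of a $\wg$-highest weight vector of weight $\mu$ in $L_k\otimes L_1(\nu)$ is $|\mu|^2/2$. If $\mu\neq0$, then $(\omega_{12})_1$ is strictly positive on the $L_{k+1}(\mu)$-isotypic component.
\end{lem}
\begin{proof}
In (1), the component of least conformal weight in the first factor is killed by $t\g[t]$ acting on that factor, so it lies in the top level. The module $L_1(\nu)$ is the lattice module $V_{\nu+Q}$. A weight $\beta\in\nu+Q$ first occurs there in conformal weight $|\beta|^2/2$, as an extremal weight. With (1) this gives the lower bounds in (2) and (3). They are attained by the PRV theorem: $L(\Lambda)\otimes L(\Lambda')$ contains $L(\Lambda+w\Lambda')$ whenever this weight is dominant \cite{Li}. The last assertion follows from \eqref{wt} at level $k+1$.
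\end{proof}

Fix $\ul$ and put $V=V(\ul)$, $C=C(\ul)$. Let $B=B(\ul)$ be the subalgebra generated by all $\omega_{ij}$. It is a unitary subalgebra of $C^\Gamma$. For $a\in\g$ let $a^{(i)}\in V_{(1)}$ be its copy in the $i$-th factor. Let $\omega^i$ be the Sugawara vector of that factor, and put $\Omega_{ij}=\sum_a a^{(i)}(-1)a^{(j)}$, where $a$ runs over an orthonormal basis of $\g$. For a set $I$ of factors let $l_I=\sum_{i\in I}l_i$. Let $C_I$ be the commutant of the diagonal $\wg$ in these factors and $\omega_I$ its conformal vector. The Sugawara formula gives
\begin{gather}
(l_i+l_j+h)\,\omega_{ij}=l_j\omega^i+l_i\omega^j-\Omega_{ij},\qquad
(\omega_{ij})_1a^{(i)}=\frac{l_ja^{(i)}-l_ia^{(j)}}{l_i+l_j+h},\label{gko}\\
(l_I+h)\,\omega_I=\sum_{i<j\in I}(l_i+l_j+h)\,\omega_{ij}.\label{sum}
\end{gather}
For a nonempty proper subset $I$ with complement $J$, the diagonal subalgebras of the two blocks give a copy $C_{I|J}\subseteq C$ of $C(l_I,l_J)$. Its conformal vector is denoted $\omega_{I|J}$.

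\begin{lem}\label{span}
(1) $C_{(1)}=0$, and the $\omega_{ij}$ form a basis of $C_{(2)}$. For distinct $i,j,r$, the vector $\omega_{ir}$ lies in the subalgebra generated by $\omega_{ij}$ and $\omega_{jr}$. In particular $B$ is generated by the $\omega_{i,i+1}$.

(2) $C=B\cdot C_{I|J}$.

(3) Let $\mathfrak p\subseteq V_{(1)}$ be the orthogonal complement of the diagonal $\g$. Then $C$ is spanned by the orthogonal projections to $C$ of the monomials $u_1(-n_1)\cdots u_m(-n_m)\vac$ with $u_i\in\mathfrak p$, $n_i>0$.
\end{lem}
\begin{proof}
(1) There are no $\g$-invariants in $V_{(1)}$, and those in $V_{(2)}$ have the form $\sum c_i\omega^i+\sum_{i<j} b_{ij}\Omega_{ij}$. Such a vector lies in $C$ exactly when $c_i=-\sum_{j\neq i}b_{ij}l_j$ for all $i$. So a vector of $C_{(2)}$ is determined by its coefficients $b_{ij}$, which are arbitrary. By \eqref{gko} the coefficient of $\Omega_{ir}$ in $(\omega_{jr})_1\omega_{ij}\in C_{\{i,j,r\}}$ is nonzero.

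(2) By Lemma \ref{prod} and \eqref{gko}, the subalgebra $B\cdot(L_{l_I}\otimes L_{l_J})$ contains $V_{(1)}$, so it equals $V$. Apply the orthogonal projection onto $C$, which commutes with $B$.

(3) By the PBW theorem $V$ is spanned by these monomials and the images of the negative diagonal modes. The latter are orthogonal to $C$.
\end{proof}

Suppose that $s=3$, and put $k=l_1+l_2$, $l=l_3$ and $a'=l_2a^{(1)}-l_1a^{(2)}$. Define
\begin{equation}\label{x}
x=\sum_a\Big(a^{(3)}(-1)-\frac{l}{k+2h}\,(a^{(1)}+a^{(2)})(-1)\Big)a'.
\end{equation}

\begin{lem}\label{cubic}
The vectors $\omega_{12},\omega_{12|3},x$ form an orthogonal basis of $C_{(2)}$. The coefficient of $x$ in $x_1x$ is
$\kappa=2h(l_1-l_2)(k+2l+2h)/(k+2h)$.
\end{lem}
\begin{proof}
For $b\in\g$, the diagonal mode $b(1)$ sends the two sums in \eqref{x} to $lb'$ and $-lb'$. Thus $x\in C$. The three vectors are eigenvectors of $(\omega_{12})_1$ with the distinct eigenvalues $2$, $0$ and $k/(k+h)$. Comparing coefficients of the $\Omega_{ij}$ gives
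\[
(l_1+l+h)\,\omega_{13}=p\,\omega_{12}+q\,\omega_{12|3}-\frac xk,\qquad p=\frac{l(l_2+h)}{k+2h},\quad q=\frac{l_1(k+l+h)}{k}.
\]
The $x$-component of the relation $(\omega_{13})_1\omega_{13}=2\omega_{13}$ now reads
\[
\frac{\kappa}{2k}=\frac{pk+q(k+2h)}{k+h}-(l_1+l+h),
\]
which simplifies to the stated value.
\end{proof}

\subsection{} We write $1^k$ for $k$ entries equal to $1$. For $k\geq2$ and $l\geq1$ put $U=C(1^k)$ and $W=C(k,1^l)$. We have
\begin{equation}\label{glue}
L_1^{\otimes k}=\bigoplus_{\lambda\in P_k\cap Q}U_\lambda\otimes L_k(\lambda),\qquad
C(1^{k+l})=\bigoplus_{\lambda\in P_k\cap Q}U_\lambda\otimes W_\lambda,
\end{equation}
where $W_\lambda=(L_k(\lambda)\otimes L_1^{\otimes l})^{\g[t]}$. Applying Lemma \ref{top} one factor at a time shows that all $U_\lambda$ and $W_\lambda$ are nonzero, with strictly positive conformal weights if $\lambda\neq0$.

Let $\mathcal C_k$ be the fusion category of $L_k$-modules with highest weights in $Q$. It is generated by $L_k(\theta)$, because $L_1^{\otimes k}$ is generated in weight one. We use the following known results.

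\begin{theorem}\label{known}
(1) \textup{\cite{H,G,T}} The $L_k$-modules form a unitary modular tensor category.

(2) \textup{\cite[Corollary 1.1]{ACL}} $U$ and $W$ are rational and $C_2$-cofinite.

(3) \textup{\cite[Main Theorem 3]{CKM}, \cite[Theorem 3.6]{DNO}} The $U_\lambda$ are inequivalent irreducible $U$-modules, and they are the simple objects of a fusion category which is braid-reversed equivalent to $\mathcal C_k$. The $W_\lambda$ are inequivalent irreducible $W$-modules. Both extensions in \eqref{glue} are the canonical algebras of braid-reversed equivalences. In particular, the product of the summands $\lambda$ and $\mu$ has a nonzero component in the summand $\nu$ whenever $L_k(\nu)$ occurs in $L_k(\lambda)\boxtimes L_k(\mu)$.
\end{theorem}

\section{Generators of the Commutant}

In this section $C=C(1^n)$ and $B=B(1^n)$, with $n\geq3$.

\begin{lem}\label{pair}
$C$ is generated by the subalgebras $C_{ij}$.
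\end{lem}
\begin{proof}
Put $m=n-1$. By induction it suffices to show that $C$ equals the subalgebra $A$ generated by the $C_I$ with $|I|=m$. Suppose not, and let $v$ be a unit vector of lowest weight $d>0$ in the $A$-module $A^\perp$.

Fix $I$ and use the decomposition $C=\bigoplus U_\lambda\otimes W_\lambda$ of \eqref{glue} with $U=C_I$, $k=m$ and $l=1$. All weight-lowering modes of $U$ kill $v$. Since $U_\lambda$ is irreducible, each component $v_\lambda$ lies in (top level of $U_\lambda$)$\,\otimes W_\lambda$. Write the weight of that top level as $D_\lambda-\Delta_\lambda$. Then $D_\lambda$ is the least conformal weight of a highest weight vector of weight $\lambda$ in $L_1^{\otimes m}\supseteq L_{m-1}\otimes L_1$, so $D_\lambda\leq|\lambda|^2/2$ by Lemma \ref{top}(3). If $v_\lambda\neq0$, then Lemma \ref{top}(2) and \eqref{wt} give
\[
d\geq D_\lambda+\frac{|\lambda|^2}2\geq 2D_\lambda,\qquad \Delta_\lambda\geq \frac{D_\lambda}m.
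\]
Consequently $\langle v,(\omega_I)_1v\rangle\leq (m-1)d/2m$ for each of the $n$ sets $I$.

Each pair $\{i,j\}$ lies in $n-2$ of these sets. By \eqref{sum} the conformal vector $\omega$ of $C$ therefore satisfies $(n-2)(n+h)\omega=(m+h)\sum_I\omega_I$. Evaluating on $v$ gives
\[
(n-2)(n+h)\,d\leq n(n-1+h)\frac{(n-2)\,d}{2(n-1)}.
\]
This is impossible, since $n\leq 2(n-1)$.
\end{proof}

\begin{lem}\label{one}
$C=B\cdot C_{ij}$ for each pair $i\neq j$, and $\Gamma$ acts faithfully on $C_{ij}$.
\end{lem}
\begin{proof}
Let $p$ be the orthogonal projection of $C_{\{1,2,3\}}$ onto $C_{13}=\ker(\omega_{13|2})_1$. Since $\omega_{13|2}\in B$, we have $p(C_{12})\subseteq B\cdot C_{12}$. Let $0\neq c\in C_{12}$, and let $\tilde c\in C_{13}$ be its image under the exchange of the second and third factors. Then $\langle \tilde c,c\rangle$ is the squared norm of the component of $c$ in $L_1\otimes\vac\otimes\vac$, which is nonzero by Lemma \ref{top}(1). So $p$ is injective on $C_{12}$, and $p(C_{12})=C_{13}$ by comparing graded dimensions. Thus $C_{13}\subseteq B\cdot C_{12}$. Repeating this with other indices and using Lemma \ref{pair} gives $C=B\cdot C_{12}$.

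If $\gamma\in\Gamma$ acts trivially on $C(1,1)$, it now acts trivially on $C(1^k)$ for every $k$. Then $U_\lambda\cong U_{\gamma\lambda}$ in \eqref{glue}. By Theorem \ref{known}, $\gamma$ fixes all dominant weights in $Q$, so $\gamma=1$.
\end{proof}

The next proposition is a general criterion for a subalgebra to be an orbifold. It assumes neither rationality nor finite index.

\begin{prop}\label{galois}
Let $A$ be a finitely generated unitary vertex operator algebra whose conformal vector is a sum $\omega'+\omega''$ of commuting real Virasoro vectors. Put $U=\ker L''(0)$ and $W=\ker L'(0)$. Let $R$ be a unitary subalgebra containing $\omega'$ and $\omega''$ such that

(a) $A=R\cdot U=R\cdot W$;

(b) every $R$-module endomorphism of $A$ preserves the subalgebra $U\otimes W$.

\noindent Then $R=A^G$, where $G$ is the group of automorphisms of $A$ fixing $R$ pointwise.
\end{prop}
\begin{proof}
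Write $A=\bigoplus_iN_i\otimes M_i$, with inequivalent irreducible $R$-modules $N_i$ and finite dimensional spaces $M_i$. Then $\End_R(A)=\prod_i\End(M_i)$, and $\cO=\bigoplus_i\End(M_i)^*$ is its space of matrix coefficients on $A$. Define the $R$-linear map $\rho:A\to A\otimes\cO$ by requiring that the value of $\rho(y)$ at $T\in\End_R(A)$ is $Ty$.

By (a) and Lemma \ref{ker},
\[
U=\bigoplus_iN_i'\otimes M_i,\qquad W=\bigoplus_iN_i''\otimes M_i,
\]
where the $N_i'$ are nonzero inequivalent irreducible $(R\cap U)$-modules, and likewise for the $N_i''$ over $R\cap W$. By (b) and Schur's lemma, $T$ acts on $U\otimes W$ through operators $T_{ij}\in\End(M_i\otimes M_j)$. For $\alpha\in\End(M_i)^*$ and $\beta\in\End(M_j)^*$ put $(\alpha\beta)(T)=(\alpha\otimes\beta)(T_{ij})$. This is a finite sum of matrix coefficients, so we obtain a bilinear product on $\cO$. Use it to extend $Y$ to $A\otimes\cO$. We claim that
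\begin{equation}\label{mult}
\rho(Y(u,z)y)=Y(\rho(u),z)\rho(y)\qquad(u,y\in A).
\end{equation}

For $u\in U$ and $y\in W$ this is the definition of the product, since $Y(u,z)y=e^{zL(-1)}u\otimes y$. Let $D(u,z)y$ be the difference of the two sides. For $r\in R$, locality shows that $(z-w)^N$ annihilates the commutator of $D(u,z)$ and $Y(r,w)$ for large $N$. As in Lemma \ref{prod}, the kernel of $D(u,z)$ is therefore an $R$-submodule. By (a), \eqref{mult} holds for $u\in U$ and all $y$. The iterate formula for $Y(r_nu,z)$ extends it to all $u\in R\cdot U=A$.

Write $\rho(\vac)=\vac\otimes1$. By \eqref{mult} and the vacuum axioms, $1$ is a two-sided unit of $\cO$. Since $A$ is simple, the map $u\otimes y\mapsto Y(u,z)y$ is injective \cite[Lemma 3.1]{DM}. Hence so is $u\otimes v\otimes y\mapsto Y(u,z)Y(v,w)y$. Applying $\rho$ to the locality relation now yields $\alpha(\beta\gamma)=\beta(\alpha\gamma)$ for all $\alpha,\beta,\gamma\in\cO$. With the unit, this implies that $\cO$ is commutative and associative.

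So $\rho$ extends to an $\cO$-linear vertex algebra endomorphism of $A\otimes\cO$ fixing $R$. It preserves the grading and the invariant bilinear form, and is therefore invertible. In other words it is an $\cO$-point of the affine group scheme of automorphisms of $A$ fixing $R$. This group scheme is of finite type and is reduced, by Cartier's theorem. It thus fixes every vector fixed by its group $G$ of complex points. Hence $\rho(y)=y\otimes1$ for $y\in A^G$. Evaluating at the orthogonal projection $T:A\to R$ gives $y=Ty\in R$.
\end{proof}

\begin{lem}\label{stable}
Let $n=3$, $U=C_{12}$ and $W=C_{12|3}$. Every $T\in\End_B(C)$ preserves $U\otimes W$.
\end{lem}
\begin{proof}
We use \eqref{glue} with $k=2$, $l=1$, and take $\omega''=\omega_{12|3}$. The operator $\vartheta=e^{2\pi iL''(0)}$ acts on $U_\lambda\otimes W_\lambda$ by $\vartheta_\lambda=e^{2\pi i\Delta_\lambda}$. The vector $x$ of \eqref{x} lies in $B$ and in $U_\theta\otimes W_\theta$. Put
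\[
Z=\{v\in C\mid \vartheta v=v,\ (\vartheta-\vartheta_\theta)Y(x,z)v=0\}.
\]
This space contains $U\otimes W$ and is stable under $T$. By locality it is a $U\otimes W$-submodule, hence a sum of some of the $U_\lambda\otimes W_\lambda$.

Let $\lambda$ occur in $Z$. A nonzero intertwining operator among irreducible modules is nonzero on every pair of nonzero vectors \cite[Proposition 11.9]{DL}. So Theorem \ref{known}(3) gives $\vartheta_\mu=\vartheta_\theta=\vartheta_\theta\vartheta_\lambda$ for every $L_2(\mu)$ in $L_2(\theta)\boxtimes L_2(\lambda)$. Thus $L_2(\lambda)$ has trivial double braiding with $L_2(\theta)$, and hence with all of $\mathcal C_2$. Now $\mathcal C_2$ is the centralizer of the group of simple currents $L_2(2\varpi)$, $\varpi\in P_1$. By M\"uger's double centralizer theorem \cite{M}, $\lambda=2\varpi$ for some $\varpi\in P_1$.

Suppose that $T(U\otimes W)$ has a nonzero component in $U_{2\varpi}\otimes W_{2\varpi}$ with $\varpi\neq0$. Then $U$ and $U_{2\varpi}$ have a common irreducible $(B\cap U)$-constituent. Let $M$ be the multiplicity space of $L_3(3\varpi)$ in $L_1\otimes L_1\otimes L_1(\varpi)$. It is a unitary $C$-module. By the equality case of \eqref{wt}, $L''(0)$ kills the product of the highest weight vectors of $L_2(2\varpi)$ and $L_1(\varpi)$. So $M^0$ contains $U_{2\varpi}$. By Lemma \ref{ker}(1), $M$ and $C$ have a common irreducible $B$-constituent $N$.

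Since $C=B\cdot C_{1|23}$, Lemma \ref{ker}(2) applied to $\omega_{23}$ shows that $(\omega_{23})_1$ has a nonzero kernel on $N$. But $(\omega_{23})_1$ is strictly positive on $L_1\otimes L_1(\varpi)$ by Lemma \ref{top}(3), since $\varpi\notin Q$. It is therefore strictly positive on $M$, a contradiction.
\end{proof}

With Lemmas \ref{span}(1) and \ref{pair}, the following theorem proves Theorem \ref{t1}.

\begin{theorem}\label{level1}
$B(1^n)=C(1^n)^\Gamma$ for all $n\geq3$.
\end{theorem}
\begin{proof}
First let $n=3$. Lemmas \ref{span}(2), \ref{one} and \ref{stable} verify the hypotheses of Proposition \ref{galois}, so $B=C^G$. The group $G$ contains $\Gamma$. It acts faithfully on $U=C(1,1)$, because $C=B\cdot U$. It remains to check that $|\Aut U|\leq|\Gamma|$.

For $\g=\mathfrak{sl}_r$ we have $U\cong K(\mathfrak{sl}_2,r)$ \cite{JL}. Its automorphism group is trivial for $r=2$ and has order $2$ for $r\geq3$ \cite{DLWY}.

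For type $D_r$ we have $U\cong V_{\mathbb Z\alpha}^+$ with $(\alpha,\alpha)=2r$ \cite{AP}. Its automorphism group is $S_3$ for $r=4$ and has order $2$ for $r\geq5$ \cite{DG}.

For $E_8$, $E_7$ and $E_6$ the central charge of $U$ is $1/2$, $7/10$ and $6/7$. In the first two cases the vacuum module is the only irreducible unitary Virasoro module of integral weight, so $\Aut U=1$. In the third the only other one is the simple current of weight $5$, so $|\Aut U|\leq2$.

Thus $G=\Gamma$, and in particular $C_{12}^\Gamma\subseteq B(1^3)$. For general $n$, averaging $C=B\cdot C_{12}$ over $\Gamma$ gives $C^\Gamma=B\cdot C_{12}^\Gamma=B$.
\end{proof}

\section{Generators of the Commutant for General Levels}

\subsection{} Fix $k\geq3$ and put $U=C(1^k)$, $X=U_\theta$ and $\delta=\Delta_\theta=h/(k+h)$. The weight one space of $L_1^{\otimes k}$ is $\C^k\otimes\g$. So the top level $X_{\rm top}$ of $X$ is $\{c\in\C^k\mid\sum c_i=0\}$, and it has weight $1-\delta$. For $\lambda\neq0,\theta$ the weights of $U_\lambda$ are at least $2-\Delta_\lambda$.

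By Theorem \ref{known}, $X$ is a self-dual object of a unitary braided fusion category. Put $H_m=\Hom(X^{\boxtimes m},U)$. For $\eta\in H_m$ and $\phi_1,\dots,\phi_m\in X_{\rm top}$, let
\[
\Phi_\eta=\Phi_\eta(\phi_1,\dots,\phi_m;z_1,\dots,z_m)
\]
be the product of intertwining operators determined by $\eta$, applied to $\vac$. It takes values in $\prod_dU_{(d)}$ and is a multivalued holomorphic function of the distinct points $z_i$. By its \emph{components} we mean the homogeneous components of its values. The following are the standard properties of this correspondence \cite{H,HLZ}.

\begin{itemize}
\item[(F1)] Analytic continuation along a braid permutes the $\phi_i$ and composes $\eta$ with that braid.
\item[(F2)] If the points $z_i$ are close to $w$ and the points $z_j'$ are close to $0$, then $\Phi_{\eta\otimes\eta'}(z,z')=Y(\Phi_\eta(z-w),w)\Phi_{\eta'}(z')$.
\item[(F3)] Suppose that $\eta=\eta'\circ(1\otimes g\otimes1)$, with $g:X\boxtimes X\to U_\lambda$ in positions $i,i+1$. For small $t=z_i-z_{i+1}$, the function $\Phi_\eta$ is obtained from the function for $\eta'$ by inserting the series $\mathcal Y_g(\phi_i,t)\phi_{i+1}$ at $z_{i+1}$.
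\end{itemize}
We also use the description of the extensions \eqref{glue} as canonical algebras. Write either of them as $\bigoplus U_\lambda\otimes Z_\lambda$.
\begin{itemize}
\item[(F4)] For $y_i\in Z_\theta$, the projection to $U\otimes\vac$ of $Y(\phi_1\otimes y_1,z_1)\cdots Y(\phi_m\otimes y_m,z_m)\vac$ is $\Phi_{\Psi(y;z)}(\phi;z)$. Here $\Psi(y;z)\in H_m$ is the vector of $m$-point functions of the $y_i$, and $H_m$ is identified with the dual of $\Hom(Z_\theta^{\boxtimes m},Z_0)$. The monodromy of $\Psi$ is inverse to that in (F1).
\end{itemize}

\begin{lem}\label{f}
The space $\Hom(X\boxtimes X,X)$ has a basis $\{f\}$ or $\{f,f'\}$ of eigenvectors of the braiding with distinct eigenvalues. The component $X_{\rm top}\otimes X_{\rm top}\to X_{\rm top}$ of $\mathcal Y_{f'}$ is zero.
\end{lem}
\begin{proof}
Restriction to top levels embeds $\Hom(L_k(\theta)\boxtimes L_k(\theta),L_k(\theta))$ in $\Hom_\g(\g\otimes\g,\g)$, and it turns the braiding into a multiple of the flip. The latter space is spanned by the bracket and, for $\mathfrak{sl}_r$ with $r\geq3$, one symmetric product. Let $f$ and $f'$ be the morphisms paired with these two couplings in $L_1^{\otimes k}$, when they exist. The zeroth product on $\C^k\otimes\g$ is $[c\otimes a,c'\otimes b]=cc'\otimes[a,b]$, which does not involve the symmetric product. This proves the last assertion. Since $k\geq3$, the product $cc'$ has a nonzero component in $X_{\rm top}$ for some $c,c'\in X_{\rm top}$. So $f$ exists.
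\end{proof}

Let $\cP$ be the linear tensor subcategory on the objects $X^{\boxtimes m}$ generated by $f$, the braiding and its inverse, the evaluation $\ev$ and the coevaluation. Its morphisms are the linear combinations of trivalent ribbon graphs. It is closed under adjoints. Indeed, the adjoint and the transpose of $f$ have the same braiding eigenvalue, so they are proportional. Put $\cP_m=\cP\cap H_m$, and let $\cP_m^\perp$ be its orthogonal complement in $H_m$. Composition with morphisms of $\cP$ then preserves both families $(\cP_m)$ and $(\cP_m^\perp)$.

\begin{lem}\label{poles}
If $\eta\in\cP_m^\perp$, then the vacuum coefficient $F(\eta)=\langle\vac,\Phi_\eta\rangle$ is zero for all $\phi_1,\dots,\phi_m\in X_{\rm top}$.
\end{lem}
\begin{proof}
We use induction on $m$, the cases $m\leq 2$ being trivial. Apply (F4) to $L_1^{\otimes k}$, with the $y_i$ in the top level $\g$ of $L_k(\theta)$. Correlation functions of $L_k$-modules are determined by their restrictions to top levels, so the vectors $\Psi(y;z)$ span $H_m$ for each $z$. Let $\eta(z)$ be the projection of $\Psi(y;z)$ to $\cP_m^\perp$. It suffices to show that $D(z)=F(\eta(z))$ vanishes. The projection commutes with braids, so $D$ is single valued.

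We examine $D$ as two points collide. By (F1) we may assume that they are $z_i$ and $z_{i+1}$, and we put $t=z_i-z_{i+1}$. Decompose $X\boxtimes X=U\oplus X\oplus X'$ orthogonally, where the first two summands are given by $\ev$ and $f$. The three projections belong to $\cP$. Accordingly
\[
\eta(z)=\xi_0\circ(1\otimes\ev\otimes1)+\xi_1\circ(1\otimes f\otimes 1)+\xi_2,
\]
where $\xi_0\in\cP_{m-2}^\perp$, $\xi_1\in\cP_{m-1}^\perp$, and $\xi_2$ factors through $X'$. Each term is the projection of the corresponding term of $\Psi$.

The part of $\Psi$ in the channel $L_k(\lambda)$ is $O(t^{\Delta_\lambda-2\delta})$. Every nonzero $\lambda$ which occurs is a highest weight of $\g\otimes\g$, so
\[
\delta\leq\Delta_\lambda\leq\delta':=\frac{2h+2}{k+h}.
\]
Hence $\xi_0=O(t^{-2\delta})$ and $\xi_1,\xi_2=O(t^{-\delta})$. Now use (F3) on the three terms.

In the channel $\ev$ the inserted series is $t^{2\delta-2}(c\vac+O(t^2))$ with $c\in\C$, since $U_{(1)}=0$. Its leading term contributes zero by induction, so the contribution of $\xi_0$ to $D$ is bounded.

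In the channel $f$ the series is $t^{\delta-1}(\phi+O(t))$ with $\phi\in X_{\rm top}$. Again the leading term contributes zero, and the contribution of $\xi_1$ is bounded.

In a summand $U_\lambda$ of $X'$ the series starts in weight at least $2-\Delta_\lambda$; for $\lambda=\theta$ this is Lemma \ref{f}. So the series is $O(t^{2\delta-\delta'})$, and the contribution of $\xi_2$ is $O(t^{\delta-\delta'})$.

Since $k\geq3$, we have $\delta'-\delta=(h+2)/(k+h)<1$. As $D$ is single valued, its singularity at $t=0$ is removable. Thus $D$ is an entire function of $z_1$. As $z_1\to\infty$ we have $F=O(z_1^{2\delta-2})$ and $\Psi=O(z_1^{-2\delta})$. So $D$ tends to zero, and $D=0$.
\end{proof}

\begin{lem}\label{perp}
If $\eta\in\cP_m^\perp$, then the components of $\Phi_\eta$ are orthogonal to $U^\Gamma$.
\end{lem}
\begin{proof}
Let $S$ be the span of the components of all $\Phi_{\eta'}$ with $\eta'\in\cP_{m'}$, $m'\geq0$. Rescaling the two groups of points in (F2) independently separates their homogeneous components. Hence $S$ is a subalgebra. It contains $U_{(2)}$ by Lemma \ref{span}(3) and (F4), because $\cP_2=H_2$. By Theorem \ref{level1}, $U^\Gamma\subseteq S$.

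For $\eta'\in\cP_{m'}$ we have $\eta'\otimes\eta=\eta\circ(\eta'\otimes1)\in\cP_{m'+m}^\perp$. By Lemma \ref{poles} and (F2), $\langle\vac,Y(b,w)u\rangle=0$ for all $b\in U^\Gamma$ and all components $u$ of $\Phi_\eta$. By invariance of the inner product, $u$ is orthogonal to $U^\Gamma$.
\end{proof}

\subsection{} We now bring in a third tensor factor.

\begin{prop}\label{key}
Let $s=3$ and $l_1+l_2\geq3$. Then $C_{12}^\Gamma\subseteq B(l_1,l_2,l_3)$.
\end{prop}
\begin{proof}
Put $k=l_1+l_2$, $l=l_3$ and $B=B(l_1,l_2,l_3)$. The embeddings $L_{l_i}\subseteq L_1^{\otimes l_i}$ give $C_{12}\subseteq U$ and $B\subseteq C(1^{k+l})=\bigoplus U_\lambda\otimes W_\lambda$. On $B$ the projection onto $U\otimes\vac$ is the projection onto $\ker(\omega_{12|3})_1$, so it preserves $B$.

There is $\phi\in X_{\rm top}$ such that $a'=\phi\otimes a$ for $a\in\g$. Formula \eqref{x} shows that $x=\phi\otimes\psi$, where $\psi\in W_\theta$ is quasi-primary and depends only on $k$ and $l$. Let $\mathcal D_m$ be the space of $\eta\in H_m$ such that all components of $\Phi_\eta(\phi,\dots,\phi;z)$ lie in $B$. We claim that $\cP_m\subseteq\mathcal D_m$.

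By (F1) and (F2), the family $(\mathcal D_m)$ is closed under braids and tensor products. It is also closed under composition with a coevaluation in positions $i,i+1$. Indeed, $U_\lambda$ has positive weights for $\lambda\neq0$. So by (F3) the limit of $t^{2-2\delta}\Phi_\eta$ as $t\to0$ is a nonzero multiple of the function attached to that composite.

Apply (F4) to $m=2$ and $m=3$ copies of $x\in B$. Two-point and three-point functions of quasi-primary vectors are constant vectors times products of powers of the $z_i-z_j$. For $m=2$ we obtain $\ev\in\mathcal D_2$, because $(x,x)\neq0$. For $m=3$ we obtain a vector $\eta_0\in\mathcal D_3$ which depends only on $k$ and $l$.

To study $\eta_0$ we may use the splitting $(k-1,1)$ of $k$ instead of $(l_1,l_2)$. As $k\geq3$, Lemma \ref{cubic} shows that the three-point function of the corresponding vector $x$ is nonzero. So $F(\eta_0)$ is nonzero on some top level vectors. By Lemma \ref{f}, $\eta_0$ has a nonzero component along $f_3=\ev\circ(f\otimes1)$. Since $\mathcal D_3$ is stable under the braiding, $f_3\in\mathcal D_3$.

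By duality $f$ is obtained from $f_3$ and a coevaluation. By naturality of the braiding, all copies of $\ev$ and $f_3$ in a graph can be moved to the end of the composition. So $\cP_m$ is spanned by tensor products of $\ev$ and $f_3$ composed with braids and coevaluations. This proves the claim.

Let $c\in C_{12}^\Gamma$. By Lemma \ref{span}(3) and (F4), $c$ is a sum of components of functions $\Phi_\eta(\phi,\dots,\phi;z)$. Decomposing each $\eta$ along $\cP_m\oplus\cP_m^\perp$ gives $c=c'+c''$, with $c'\in B\cap U$ by the claim and $c''\perp U^\Gamma$ by Lemma \ref{perp}. Both $c$ and $c'$ lie in $U^\Gamma$. Hence $c''=0$ and $c\in B$.
\end{proof}

With Lemma \ref{span}(1), the next theorem gives Theorem \ref{t2}.

\begin{theorem}\label{main}
For $s\geq3$ we have $C(\ul)^\Gamma=B(\ul)$, and $C(\ul)=B(\ul)\cdot C_{ij}$ for all $i\neq j$.
\end{theorem}
\begin{proof}
We use induction on $|\ul|-s$. If all levels are $1$, this is Theorem \ref{level1} and Lemma \ref{one}. Otherwise we may assume $l_1\geq2$. Replace the first factor by two factors of levels $1$ and $l_1-1$, numbered $0$ and $1$, and denote the objects for this new sequence by a tilde. Then $C\subseteq\widetilde C$, and $B\subseteq\widetilde B$ by Lemma \ref{span}(1).

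Let $e$ be the orthogonal projection of $\widetilde C$ onto $\ker(\tilde\omega_{01})_1$. By Lemma \ref{top}(3) its image is $C$, and it maps $\widetilde C_{\{0,1,2\}}$ onto $C_{12}$. It commutes with $\Gamma$ and with the modes of $C$.

Let $R\subseteq\widetilde C_{\{0,1,2\}}^{\,\Gamma}$ be the subalgebra generated by $\tilde\omega_{02}$ and $\tilde\omega_{12}$. The vectors $\omega_{2j}$ with $j\geq3$ lie in $B$, so Lemmas \ref{prod} and \ref{span}(1) give $\widetilde B=B\cdot R$. Since $l_1+l_2\geq3$, Proposition \ref{key} gives $e(R)\subseteq C_{12}^\Gamma\subseteq B$. Therefore every subalgebra $A$ with $B\subseteq A\subseteq C$ satisfies
\[
e(A\cdot\widetilde B)=e(A\cdot R)=A\cdot e(R)=A.
\]
Taking $A=B$ and using the induction hypothesis, we get $C^\Gamma=e(\widetilde C^\Gamma)=e(\widetilde B)=B$. For $i,j\geq2$, taking $A=B\cdot C_{ij}$ gives $C=B\cdot C_{ij}$. Finally $\widetilde C=\widetilde B\cdot\widetilde C_{02}=B\cdot\widetilde C_{\{0,1,2\}}$, so $C=B\cdot C_{12}$. The same argument applies to each $C_{1j}$.
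\end{proof}

\section{Duality Pairs}

We identify $M(\ul,\mu)$ with the space of highest weight vectors of weight $\mu$ in $V(\ul)$. The stabilizer $\Gamma_\mu$ of $\mu$ acts on it and commutes with $B(\ul)$. For an irreducible representation $\pi$ of $\Gamma_\mu$ put $M(\mu,\pi)=\Hom_{\Gamma_\mu}(\pi,M(\ul,\mu))$. Then \eqref{dec} becomes
\[
V(\ul)=\bigoplus_{(\mu,\pi)}\operatorname{Ind}_{\Gamma_\mu}^{\Gamma}\big(L_{|\ul|}(\mu)\otimes\pi\big)\otimes M(\mu,\pi),
\]
where $\mu$ runs over representatives of the $\Gamma$-orbits. The first factors are irreducible and inequivalent under $\wg$ and $\Gamma$ together. The following theorem is the other half of the duality.

\begin{theorem}\label{sw}
Let $s\geq3$. The nonzero spaces $M(\mu,\pi)$ are irreducible and pairwise inequivalent under the joint action of the Virasoro algebras of $\omega_{12},\dots,\omega_{s-1,s}$.
\end{theorem}
\begin{proof}
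Embed $V(\ul)$ in $L_1^{\otimes|\ul|}$. Let $\omega''$ be the sum of the conformal vectors of the commutants $C(1^{l_i})$ of the $s$ blocks. By Lemma \ref{top}(3), $V(\ul)=\ker L''(0)$. Hence $M(\ul,\mu)=(U_\mu)^0$, where $U=C(1^{|\ul|})$. By Theorem \ref{known} and Lemma \ref{ker}, the nonzero $M(\ul,\mu)$ are inequivalent irreducible $C(\ul)$-modules. The group $\Gamma$ permutes them. It acts faithfully on $C(\ul)$, by Lemmas \ref{span}(2) and \ref{one} applied to $U$.

For a finite group permuting a finite set of inequivalent irreducible modules, the multiplicity spaces of the irreducible representations of the stabilizers are inequivalent irreducible modules of the fixed point algebra \cite{DY}. By Theorem \ref{t2} that algebra is generated by the $\omega_{i,i+1}$.
\end{proof}

\section{Applications and Examples}

For $\g=E_8$ the basic representation is the lattice vertex operator algebra $V_{E_8}$, and $\omega_{ij}$ has central charge $1/2$ at level one. Theorem \ref{t1} gives the statement conjectured in \cite{CL}.

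\begin{cor}
For every $n\geq2$, the commutant of $L_{\widehat E_8}(n,0)$ in $V_{E_8}^{\otimes n}$ is generated by $n-1$ Ising vectors.
\end{cor}

For $\g=\mathfrak{sl}_r$, the level-rank duality \cite[Theorem 1.2]{JL} identifies $C(\ul)$ with the relative parafermion algebra $K(\mathfrak{sl}_{|\ul|},\mathfrak l_{\ul},r)$. This is the commutant in $L_{\widehat{\mathfrak{sl}}_{|\ul|}}(r,0)$ of the Levi subalgebra with blocks $l_1,\dots,l_s$.

\begin{cor}
Suppose that there are $s\geq3$ blocks. Then $K(\mathfrak{sl}_{|\ul|},\mathfrak l_{\ul},2)$ is generated by $s-1$ Virasoro vectors. For $r\geq3$, the weight two subspace of $K(\mathfrak{sl}_{|\ul|},\mathfrak l_{\ul},r)$ generates the fixed point algebra of an involution, and $s-1$ Virasoro vectors suffice.
\end{cor}

Finally, the proof gives a first fundamental theorem for the fusion categories themselves. See \cite{MST} for the role of trivalent ribbon graphs in the exceptional series.

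\begin{theorem}
Let $\g$ be of type $E_7$ or $E_8$ and let $k\geq3$. Every morphism between fusion powers of $L_k(\theta)$ is a linear combination of trivalent ribbon graphs, built from the braiding, the duality and the Lie bracket.
\end{theorem}
\begin{proof}
By duality and Theorem \ref{known}(3), it suffices to show that $\cP_m^\perp=0$. Let $\eta\in\cP_m^\perp$. Since $\Gamma=1$, Lemma \ref{perp} shows that $\Phi_\eta$ vanishes on $X_{\rm top}^{\otimes m}$. For $u\in U$, the matrix coefficients of $Y(u,w)\Phi_\eta$ are rational functions of $w$. Their expansions at $w=z_i$ replace $\phi_i$ by the vectors $u_n\phi_i$. As $X$ is irreducible, the product of intertwining operators attached to $\eta$ vanishes on all of $X^{\otimes m}$. Hence $\eta=0$.
\end{proof}

\end{document}
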